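\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{Inverted oscillator: Dyson maps and square-integrable coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverted oscillator $H^{r}$ is formally similar to the anti-$\mathcal{PT}$-symmetric oscillator $-iH^{os}$, but the coherent states produced by the usual Gaussian similarity are not square integrable. We study all closed Dyson maps that intertwine the time evolutions. A self-adjoint Hamiltonian has such a map to $-iH^{os}$ if and only if its spectrum is purely absolutely continuous, with constant multiplicity $d$ on the whole real line. For the inverted oscillator, where $d=2$, we construct an explicit non-Gaussian map whose coherent states are square integrable. They resolve the identity of $L^{2}(\R)$ and minimize the uncertainty of the pseudo-Hermitian position and momentum at all times. Their labels fill one half of the complex plane, and no complete family of such states can fill more. In general a complete family exists exactly when $d\leq3$, and the largest possible fraction of the plane is $1-d/4$.
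\end{abstract}

\section{Introduction}

The inverted oscillator $H^{r}=\frac12(p^{2}-x^{2})$ is the basic solvable model of a potential barrier \cite{Barton}. We use units $\hbar=m=\omega=1$. Its spectrum is the real line, while its resonances $\mp i(n+\frac12)$ are the eigenvalues of $\mp iH^{os}$, where $H^{os}$ is the harmonic oscillator \cite{Chr}.

In pseudo-Hermitian quantum mechanics \cite{Mos}, a Hermitian and a non-Hermitian Hamiltonian are compared by means of a Dyson map $\rho$ and a metric $\eta=\rho^{\dagger}\rho$. Zerimeche, Moufok, Amaouche and Maamache \cite{ZMAM} (see also \cite{ABZM}) applied this method to the relation
\begin{equation}
\rho^{-1}(-iH^{os})\rho=H^{r}. \label{formal}
\end{equation}
From a Gaussian $\rho$ they obtained ladder operators $A=\rho^{-1}a\rho$, $\bar A=\rho^{-1}a^{\dagger}\rho$ and coherent states of minimum uncertainty in the metric $\eta$. Their construction is formal. The operator $A$ is a multiple of the self-adjoint operator $x+p$, which has no eigenvectors, so none of these coherent states is a wave function.

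Later treatments keep ladder operators proportional to $x\pm p$ and change the space of states. Bagarello \cite{Bag} realizes the coherent states as continuous functionals. Bagarello, Balistreri and Ku\.zel \cite{BBK} define the similarity as a map into distributions and complete its range in a new norm. Liu and Liang \cite{LL} and Ding, Liu and Liang \cite{DLL} use dual sets of states, and the second of these papers represents the evolution by one-sided semigroups on the Segal--Bargmann space. Normalizable coherent states can be built without a Dyson map. Those of Ben Geloun, Hnybida and Klauder \cite{BHK} resolve the identity but are only approximately stable in time. The general schemes of \cite{GK,BK} give temporally stable states for continuous spectra, with no link to \eqref{formal}.

In this paper we allow $\rho$ to be any closed operator and replace $H^{r}$ by any self-adjoint Hamiltonian. In Section 2 we collect the facts needed about the two oscillators. In Section 3 we determine all Hamiltonians that have a Dyson map to $-iH^{os}$ (Theorem \ref{T1}). They include anharmonic barriers and the uniform field. In Section 4 we construct a non-Gaussian map and its ladder operators. In Section 5 we show that its coherent states are square integrable, have minimum uncertainty and resolve the identity in the ordinary scalar product (Theorem \ref{T2}). We then prove that the set of their labels is as large as possible (Theorem \ref{T3}). To our knowledge these three results are new. The conclusion summarizes them.

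\section{Summary of the harmonic and inverted oscillators}

Scalar products are linear in the second argument. A set of vectors is \emph{complete} if its span is dense. On the Fock space $\cF$ we have $H^{os}=a^{\dagger}a+\frac12$, and $-iH^{os}$ generates the evolution $S_{t}=e^{-tH^{os}}$, $t\geq0$. The unnormalized Glauber states
\begin{equation}
e_{\alpha}=\sum_{n\geq0}\frac{\alpha^{n}}{\sqrt{n!}}\,|n\rangle,\qquad \|e_{\alpha}\|=e^{|\alpha|^{2}/2},
\end{equation}
satisfy
\begin{equation}
ae_{\alpha}=\alpha e_{\alpha},\qquad a^{\dagger}e_{\alpha}=\partial_{\alpha}e_{\alpha},\qquad S_{t}e_{\alpha}=e^{-t/2}e_{\alpha e^{-t}}. \label{glauber}
\end{equation}
For $c\in\cF$ the function $\alpha\mapsto\langle c,e_{\alpha}\rangle$ is entire. Hence the $e_{\alpha}$ are complete as soon as $\alpha$ ranges over an interval or an open set.

For the inverted oscillator we diagonalize $v=(x-p)/\sqrt2$. The change of representation is unitary, with kernel
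\[
\langle x|v\rangle=(2\pi^{2})^{-1/4}\exp\left[i\left(\tfrac12x^{2}-\sqrt2\,xv+\tfrac12v^{2}\right)\right].
\]
It gives $(x+p)/\sqrt2=-i\partial_{v}$ and
\begin{equation}
H^{r}=i\left(v\partial_{v}+\tfrac12\right),\qquad (e^{-itH^{r}}\psi)(v)=e^{t/2}\psi(e^{t}v). \label{dil}
\end{equation}
The two Mellin transforms
\begin{equation}
\psi^{(j)}(E)=\frac1{\sqrt{2\pi}}\int_{0}^{\infty}v^{-1/2+iE}\,\psi\big((-1)^{j}v\big)\,dv,\qquad j=0,1, \label{mellin}
\end{equation}
then turn $H^{r}$ into multiplication by $E$ on $L^{2}(\R;\C^{2})$.

We say that a self-adjoint $H$ has \emph{Lebesgue spectrum of multiplicity} $d\in\{1,2,\dots,\infty\}$ if it is unitarily equivalent to multiplication by $E$ on $L^{2}(\R;\C^{d})$, where $\C^{\infty}=\ell^{2}$. Thus $d=2$ for $H^{r}$.

By \eqref{dil}, the $n$-th moment of $\psi(v)$ evolves with the factor $e^{-(n+1/2)t}$. The Gaussian solution of \eqref{formal} can therefore be written as
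\begin{equation}
\langle n|\rho_{0}\psi\rangle=\frac1{\sqrt{n!}}\int_{\R}v^{n}\psi(v)\,dv. \label{rho0}
\end{equation}
Its lowering operator is $v$, and for real $\alpha$ its coherent states are the distributions $\delta(v-\alpha)$. The operator $x+p$ and the growing exponentials of \cite{ZMAM} belong to the opposite sign, $+iH^{os}$. That case follows from ours by reversing time, that is, by changing $H$ into $-H$.

\section{Dyson maps to the anti-$\mathcal{PT}$-symmetric oscillator}

Let $H$ be self-adjoint on a separable Hilbert space $\cH$, and put $U_{t}=e^{-itH}$. We read \eqref{formal} in its integrated form, which is the form needed to evolve states.

\begin{definition}
A Dyson map for $H$ is a closed injective operator $\rho$ from $\cH$ to $\cF$, with dense domain and dense range, such that
\begin{equation}
U_{t}D(\rho)\subset D(\rho),\qquad \rho U_{t}\psi=S_{t}\rho\psi\qquad(\psi\in D(\rho),\ t\geq0). \label{dyson}
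\end{equation}
\end{definition}

The metric $\eta=\rho^{\dagger}\rho$ is then positive, self-adjoint and injective, and $\Ran\rho^{\dagger}$ is dense. We write $\langle\phi,\psi\rangle_{\eta}=\langle\rho\phi,\rho\psi\rangle$.

Unbounded operators cannot be avoided here. The inverse $\rho^{-1}$ is unbounded because $\|\rho U_{t}\psi\|\to0$ while $\|U_{t}\psi\|$ is constant. If $\rho$ were bounded, $\rho^{\dagger}|0\rangle$ would be an eigenvector of the unitary $U_{t}^{\dagger}$ with eigenvalue $e^{-t/2}$. For the same reason no number state lies in $\Ran\rho$. Bounded intertwiners between unitary groups and contraction semigroups are the subject of \cite{MPC,Gom}.

We first derive a necessary condition on $H$, and then show that it is sufficient.

\paragraph{Necessity.}
We use two classical theorems \cite{Koo}.
\begin{itemize}
\item (F. and M. Riesz) If a finite complex measure $\lambda$ on $\R$ satisfies $\int e^{-iEt}d\lambda=0$ for all $t\geq0$, then $d\lambda=h\,dE$, where $h$ is the nontangential boundary value of a function in the Hardy space $H^{1}$ of the lower half-plane.
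\item (Luzin--Privalov) A holomorphic function in a strip vanishes identically if it has nontangential limit $0$ on a boundary set of positive measure.
\end{itemize}
The passage from analyticity to constant multiplicity follows an idea from the theory of invariant subspaces \cite{Hel}.

Let $\rho$ be a Dyson map, $\psi\in D(\rho)$ and $\phi=\rho^{\dagger}c$. Let $\mu$ be the complex spectral measure of $H$ for the pair $(\phi,\psi)$, so that
\[
F(t)=\langle\phi,U_{t}\psi\rangle=\int e^{-iEt}d\mu(E).
\]
For $t\geq0$, \eqref{dyson} gives $F(t)=\langle c,S_{t}\rho\psi\rangle=O(e^{-t/2})$. Hence
\[
g(z)=\frac1{2\pi}\int_{0}^{\infty}F(t)e^{izt}dt
\]
is holomorphic for $\operatorname{Im}z>-\frac12$ and square integrable on $\R$. For $t\geq0$, Fubini's theorem and Plancherel's theorem give, respectively,
\[
\int\frac{e^{-iEt}}{1+iE}\,d\mu(E)=\int_{0}^{\infty}e^{-s}F(t+s)\,ds=\int\frac{e^{-iEt}}{1+iE}\,g(E)\,dE .
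\]
The Riesz theorem applies to the finite measure $(1+iE)^{-1}(d\mu-g\,dE)$ and yields
\begin{equation}
d\mu=\big[g(E)+(1+iE)h(E)\big]dE. \label{density}
\end{equation}
So $\mu$ is absolutely continuous. Its density is the nontangential boundary value of a function holomorphic in the strip $-\frac12<\operatorname{Im}z<0$.

Since $\phi$ and $\psi$ range over dense sets, $H$ is purely absolutely continuous. Write $\cH=\int^{\oplus}_{\R}\cH_{E}\,dE$, where some fibres may be zero. Choose sequences $\phi_{k}\in\Ran\rho^{\dagger}$ and $\psi_{l}\in D(\rho)$, each dense in $\cH$. For almost every $E$, both $\{\phi_{k}(E)\}$ and $\{\psi_{l}(E)\}$ are complete in $\cH_{E}$. Therefore $\dim\cH_{E}\geq N$ exactly when some $N\times N$ minor of the matrix $\langle\phi_{k}(E),\psi_{l}(E)\rangle$ is nonzero.

By \eqref{density}, each of these countably many minors is the boundary value of a holomorphic function in the strip. By the Luzin--Privalov theorem it is either zero almost everywhere or nonzero almost everywhere. Hence $\dim\cH_{E}$ is almost everywhere constant on $\R$, and the constant is not zero because $\cH\neq\{0\}$.

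\paragraph{Sufficiency.}
Fix an arithmetic progression $n_{k}=n_{0}+qk$, $k\geq0$. Realize Lebesgue spectrum of multiplicity one by $(U_{t}\psi)(s)=\psi(s-t)$ on $L^{2}(\R)$. Set $\rho\psi=\sum_{k}b_{k}|n_{k}\rangle$ whenever $\psi\in L^{2}(\R)$ has an expansion
\[
\psi(s)=\sum_{k\geq0}\frac{b_{k}}{\sqrt{k!}}\,e^{(n_{k}+1/2)s},\qquad b\in\ell^{2}.
\]
The series converges locally uniformly, depends continuously on $b$ and determines $b$. Thus $\rho$ is well defined, closed and injective, and it satisfies \eqref{dyson}.

Its domain contains the functions $\exp[(n_{0}+\frac12)s-re^{qs}]$, $r>0$, for which $b_{k}=(-r)^{k}/\sqrt{k!}$. These sequences are complete in $\ell^{2}$. The functions are, up to constant factors, all the translates of a single function. Its Fourier transform $q^{-1}\Gamma\big((n_{0}+\frac12+iE)/q\big)$ has no zeros, so they are complete in $L^{2}(\R)$.

Finally, partition the non-negative integers into $d$ progressions. For finite $d$ take the residue classes modulo $d$. For $d=\infty$ take the sets $\{2^{l}(2k+1)-1:k\geq0\}$, $l\geq0$. The direct sum of the corresponding maps is a Dyson map for multiplicity $d$. We have proved the following.

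\begin{theorem}\label{T1}
A self-adjoint Hamiltonian has a Dyson map to $-iH^{os}$ if and only if it has Lebesgue spectrum of some multiplicity $d\in\{1,2,\dots,\infty\}$.
\end{theorem}

In particular, a bound state, a spectral gap or a lower bound on the energy rules out a Dyson map. On the other hand the potential need not be quadratic. The uniform field $\frac12p^{2}+x=e^{ip^{3}/6}xe^{-ip^{3}/6}$ has $d=1$.

Every barrier $\frac12p^{2}+V$ with $V$ real, even, continuous and equal to $-|x|^{\delta}$ for large $|x|$, $0<\delta\leq2$, has $d=2$. Indeed, put $w=\sqrt{2(E-V)}$. At every real $E$, each real solution has the Liouville--Green form $Cw^{-1/2}[\sin(\int w+C')+o(1)]$ at $+\infty$ \cite{Olv}. Since $\int^{\infty}dx/w=\infty$, this is the limit point case and no solution is subordinate. By the theorem of Gilbert and Pearson \cite{GP}, the absence of subordinate solutions at all energies makes the half-line spectral measures equivalent to Lebesgue measure. The even and the odd sector each contribute multiplicity one.

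\section{Ladder operators in the inverted oscillator}

We now construct a Dyson map whose lowering operator has a complete set of eigenvectors in $\cH$. The construction works for $d=1,2,3$, and the inverted oscillator is the case $d=2$. Let $\cH=L^{2}(\R;\C^{d})$ and $H=E$, let $\mathbf u_{0},\dots,\mathbf u_{d-1}$ be the standard basis of $\C^{d}$, and put
\[
\zeta=e^{2\pi i/d},\qquad \sigma=\frac2d-\frac12 .
\]

\paragraph{The weight.}
Define
\begin{equation}
\chi(s)=\prod_{m\geq1}\Gamma(1+\kappa_{m}s),\qquad
\kappa_{m}=\sigma\left(\frac{\log2}{\log(m+1)}-\frac{\log2}{\log(m+2)}\right). \label{chi}
\end{equation}
The $\kappa_{m}$ are positive and of order $1/(m\log^{2}m)$. All we use about them is
\begin{equation}
\sum_{m}\kappa_{m}=\sigma,\qquad \sum_{m}\kappa_{m}\log\kappa_{m}=-\infty. \label{entropy}
\end{equation}
The product is holomorphic and has no zeros in a neighbourhood of $\operatorname{Re}s\geq0$. For $\xi\geq0$ we have $|\chi(\xi+iE)|\leq\chi(\xi)$. Applying Stirling's formula to finitely many factors, and bounding the others by their values at $E=0$, we get
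\begin{equation}
|\chi(\xi+iE)|\leq C\,e^{-b|E|}\qquad\text{for every }b<\pi\sigma/2, \label{decay}
\end{equation}
where $C$ depends on $b$ and is uniform for bounded $\xi\geq0$.

The inequality $(\log\Gamma)'(1+y)\leq\log(1+y)$ gives $\log\Gamma(1+y)\leq y\log(1+y)$ for $y\geq0$. Hence
\[
\frac{\log\chi(\xi)}{\xi}-\sigma\log\xi\leq\sum_{m}\kappa_{m}\log\Big(\kappa_{m}+\frac1\xi\Big).
\]
By \eqref{entropy} and monotone convergence, the right side tends to $-\infty$. Thus
\begin{equation}
\chi(\xi)^{1/\xi}=o(\xi^{\sigma})\qquad(\xi\to+\infty). \label{growth}
\end{equation}

\paragraph{The map.}
Let $\Sigma=\{z\neq0:|\arg z|<\pi\sigma/2\}$, and let $\Omega$ be the union of the $d$ disjoint sectors $\zeta^{j}\Sigma$. For $\alpha=\zeta^{j}z$ with $z\in\Sigma$, put
\begin{equation}
\psi_{\alpha}(E)=\frac1{\sqrt{2\pi}}\,\chi(iE)\,z^{-1/2+iE}\,\mathbf u_{j}. \label{psi}
\end{equation}
These vectors have the Gazeau--Klauder form \cite{GK,BK}. The weight $\chi$ is chosen to make $\psi_{\alpha}\mapsto e_{\alpha}$ a Dyson map, as we now show.

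By \eqref{decay}, $\psi_{\alpha}$ lies in $\cH$ and depends holomorphically on $\alpha\in\Omega$. Moreover
\begin{equation}
U_{t}\psi_{\alpha}=e^{-t/2}\psi_{\alpha e^{-t}}\qquad(t\in\R). \label{evol}
\end{equation}
The $\psi_{\alpha}$ are complete. If $\phi$ is orthogonal to all $\psi_{\zeta^{j}r}$ with $r>0$, then the integrable function $\overline{\phi^{(j)}(E)}\chi(iE)$ has zero Fourier transform, and so $\phi^{(j)}=0$.

Let $G$ be the closed span of the pairs $(\psi_{\alpha},e_{\alpha})$, $\alpha\in\Omega$, in $\cH\oplus\cF$. It has dense projections on $\cH$ and on $\cF$. By \eqref{glauber} and \eqref{evol}, it is invariant under $U_{t}\oplus S_{t}$ for $t\geq0$. It remains to prove that $G$ is the graph of an injective operator. We do this by finding enough vectors for the adjoint.

For $l=0,\dots,d-1$ put $\beta_{l}=(l+\frac12)/d$ and
\begin{gather}
R_{l}(s)=\frac{\Gamma(\beta_{l}-s/d)}{\Gamma(\beta_{l}+2+s/d)},\notag\\
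f_{l}(z)=\frac1{2\pi}\int_{\R}R_{l}(iE)\,\chi(iE)\,z^{-1/2+iE}\,dE\qquad(z\in\Sigma). \label{fl}
\end{gather}
On the imaginary axis $|R_{l}(iE)|^{-1}=|\beta_{l}+iE/d|\,|\beta_{l}+1+iE/d|$. So $R_{l}(iE)$ is square integrable and never zero. By Stirling's formula, $R_{l}(\xi+iE)=O(E^{-2})$ as $|E|\to\infty$, uniformly for bounded $\xi\geq0$.

Take $z>0$ and move the line of integration in \eqref{fl} to $\operatorname{Re}s=\xi_{k}=d(\beta_{l}+k+\frac12)$. The recurrence
\[
R_{l}(s+d)=\frac{R_{l}(s)}{(\beta_{l}-1-s/d)(\beta_{l}+2+s/d)}
\]
gives $|R_{l}(\xi_{k}+iE)|\leq|R_{l}(\xi_{0}+iE)|/k!^{2}$. The shifted integral is therefore $O(z^{\xi_{k}}\chi(\xi_{k})/k!^{2})$. It tends to zero by \eqref{growth}, because $d\sigma<2$. The poles crossed are at $s=l+\frac12+dk$, and their residues give
\begin{equation}
f_{l}(z)=\sum_{k\geq0}\gamma_{l+dk}\,z^{l+dk},\qquad
\gamma_{l+dk}=\frac{d\,(-1)^{k}\,\chi(l+dk+\frac12)}{k!\;\Gamma(2\beta_{l}+2+k)}. \label{series}
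\end{equation}
All the $\gamma_{n}$ are real and nonzero. By \eqref{growth} and Stirling's formula,
\begin{equation}
\big(\sqrt{n!}\,|\gamma_{n}|\big)^{1/n}=o\big(n^{1/2+\sigma-2/d}\big)=o(1). \label{small}
\end{equation}
Thus the series is entire, and by analytic continuation it equals \eqref{fl} throughout $\Sigma$. We use it to define $f_{l}$ on all of $\C$.

For $r>0$ put
\begin{align*}
c_{l,r}&=\sum_{n\equiv l\ (\mathrm{mod}\ d)}\sqrt{n!}\,\gamma_{n}\,r^{n+1/2}\,|n\rangle,\\
\phi_{l,r}(E)&=\frac{r^{-iE}\,\overline{R_{l}(iE)}}{\sqrt{2\pi}}\sum_{j=0}^{d-1}\zeta^{-jl}\mathbf u_{j}.
\end{align*}
By \eqref{small}, $c_{l,r}\in\cF$ for \emph{every} $r>0$. This is the purpose of the second condition in \eqref{entropy}. Since $f_{l}(\zeta z)=\zeta^{l}f_{l}(z)$, equations \eqref{fl} and \eqref{series} give
\[
\langle\phi_{l,r},\psi_{\alpha}\rangle=r^{1/2}f_{l}(r\alpha)=\langle c_{l,r},e_{\alpha}\rangle\qquad(\alpha\in\Omega).
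\]
By linearity and continuity,
\begin{equation}
\langle\phi_{l,r},\psi\rangle=\langle c_{l,r},b\rangle\qquad\text{for all }(\psi,b)\in G. \label{dual}
\end{equation}

Suppose $\psi=0$ in \eqref{dual}. The right side is $r^{1/2}$ times a power series in $r$, and no $\gamma_{n}$ vanishes, so $b=0$. Suppose instead that $b=0$. Then the integrable functions $R_{l}(iE)\sum_{j}\zeta^{jl}\psi^{(j)}(E)$ have zero Fourier transform. The matrix $(\zeta^{jl})$ is invertible, so $\psi=0$.

Hence $G$ is the graph of a Dyson map $\rho$, and
\begin{equation}
\rho\psi_{\alpha}=e_{\alpha}\qquad(\alpha\in\Omega). \label{rho}
\end{equation}

\paragraph{Explicit form for the inverted oscillator.}
For $d=2$ we have $\sigma=\frac12$, and $\Omega$ consists of two opposite open quadrants. Inverting \eqref{mellin}, we find for $|\arg z|<\pi/4$ and $v>0$
\begin{equation}
\psi_{z}(v)=\frac1{2\pi i}\int_{\operatorname{Re}s=0}\chi(s)\,z^{s-1/2}\,v^{-s-1/2}\,ds. \label{wave}
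\end{equation}
Also $\psi_{z}(v)=0$ for $v<0$, and $\psi_{-z}(v)=\psi_{z}(-v)$. By \eqref{decay} the line can be moved arbitrarily far to the right. So $\psi_{\alpha}$ decreases faster than any power of $|v|$, and Mellin inversion gives $\int v^{n}\psi_{\alpha}\,dv=\chi(n+\frac12)\alpha^{n}$. On the span of the $\psi_{\alpha}$, which is a core for $\rho$, we obtain
\begin{equation}
\langle n|\rho\psi\rangle=\frac1{\sqrt{n!}\;\chi(n+\frac12)}\int_{\R}v^{n}\psi(v)\,dv,
\qquad\text{that is,}\quad \rho=\chi(H^{os})^{-1}\rho_{0}. \label{explicit}
\end{equation}
The new map differs from the Gaussian one by a function of the number operator, as in the $f$-deformations of \cite{MMSZ}.

\paragraph{The ladder operators.}
Return to $d\in\{1,2,3\}$, and let $\cD$ be the span of the vectors $\partial_{\alpha}^{k}\psi_{\alpha}$, with $\alpha\in\Omega$ and $k\geq0$. It is dense, contained in $D(H)$ and invariant under all $U_{t}$, so it is a core for $H$. Since $\rho$ is closed, we may differentiate \eqref{rho} to get $\rho\,\partial_{\alpha}^{k}\psi_{\alpha}=a^{\dagger k}e_{\alpha}$. Thus $\rho\cD$ is invariant under $a$ and $a^{\dagger}$, and
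\[
A=\rho^{-1}a\rho,\qquad \bar A=\rho^{-1}a^{\dagger}\rho
\]
map $\cD$ into itself. They are adjoint to each other in the metric $\eta$.

From \eqref{psi} we have $H\psi_{\alpha}=-i(\alpha\partial_{\alpha}+\frac12)\psi_{\alpha}$. From \eqref{glauber} we have $H^{os}e_{\alpha}=(\alpha\partial_{\alpha}+\frac12)e_{\alpha}$. Differentiating both relations in $\alpha$, we obtain on $\cD$
\begin{equation}
[A,\bar A]=1,\qquad H=\rho^{-1}(-iH^{os})\rho=-i\left(\bar AA+\tfrac12\right). \label{ladder}
\end{equation}
The pseudo-Hermitian position and momentum are $X=(A+\bar A)/\sqrt2$ and $P=i(\bar A-A)/\sqrt2$. They satisfy $[X,P]=i$ and $H=-\frac i2(P^{2}+X^{2})$.

\section{Coherent states for the inverted oscillator}

\paragraph{Evolution and uncertainty.}
By \eqref{rho} we have $A\psi_{\alpha}=\alpha\psi_{\alpha}$, and by \eqref{evol} the state remains an eigenvector of $A$ at all real times. The $\eta$-norm is not conserved, so mean values must be normalized:
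\[
\langle O\rangle_{\eta}=\frac{\langle U_{t}\psi_{\alpha},O\,U_{t}\psi_{\alpha}\rangle_{\eta}}{\langle U_{t}\psi_{\alpha},U_{t}\psi_{\alpha}\rangle_{\eta}}.
\]
For a polynomial $O$ in $A$ and $\bar A$, this is the mean value of $\rho O\rho^{-1}$ in the Glauber state with label $\alpha e^{-t}$. Therefore
\begin{equation}
\langle X\rangle_{\eta}=\sqrt2\,e^{-t}\operatorname{Re}\alpha,\quad
\langle P\rangle_{\eta}=\sqrt2\,e^{-t}\operatorname{Im}\alpha,\quad
\Delta X=\Delta P=\frac1{\sqrt2}. \label{means}
\end{equation}

Both means solve the equation of motion $\ddot q=q$ of the inverted oscillator. The further relation $\frac{d}{dt}\langle X\rangle_{\eta}=\langle P\rangle_{\eta}$ holds only on the line $\operatorname{Im}\alpha=-\operatorname{Re}\alpha$. The mean values in \cite{ZMAM} are subject to the same kind of restriction. Replacing $\rho$ by $e^{i\varphi a^{\dagger}a}\rho$ gives another Dyson map and rotates the labels by $\varphi$. For $d=2$ and $\varphi=-\pi/4$, the labels fill the two quadrants $\langle X\rangle_{\eta}\langle P\rangle_{\eta}<0$. These are bisected by that line, which is the incoming classical separatrix.

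\paragraph{Resolution of the identity.}
Let $\nu$ be the probability density of a sum of independent random variables, uniformly distributed on the intervals $[-\pi\kappa_{m}/2,\pi\kappa_{m}/2]$. It is an infinite convolution of step functions, of the kind used in \cite[Section 1.3]{Hor}, and it is supported in $[-\pi\sigma/2,\pi\sigma/2]$. Since $|\Gamma(1+iy)|^{2}=\pi y/\sinh\pi y$,
\begin{equation}
\int e^{-2\theta E}\nu(\theta)\,d\theta=\prod_{m}\frac{\sinh\pi\kappa_{m}E}{\pi\kappa_{m}E}=\frac1{|\chi(iE)|^{2}}. \label{nu}
\end{equation}
For $\phi\in\cH$ and $|\theta|<\pi\sigma/2$, Plancherel's theorem in the variable $\log r$ gives
\[
\int_{0}^{\infty}|\langle\phi,\psi_{\zeta^{j}re^{i\theta}}\rangle|^{2}\,dr=\int_{\R}|\phi^{(j)}(E)|^{2}\,|\chi(iE)|^{2}e^{-2\theta E}\,dE .
\]
Integrate against $\nu$, use \eqref{nu} and sum over $j$. The result is $\|\phi\|^{2}$. Together with Section 4, this proves the following.

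\begin{theorem}\label{T2}
Let $H$ have Lebesgue spectrum of multiplicity $d\leq3$; for example, $H=H^{r}$. The assignment $\psi_{\alpha}\mapsto e_{\alpha}$, with $\psi_{\alpha}$ given by \eqref{chi} and \eqref{psi}, extends by linearity and closure to a Dyson map. Its ladder operators satisfy \eqref{ladder} on a dense invariant domain. For every $\alpha$ in the set $\Omega$, of total angle $2\pi-d\pi/2$, the vector $\psi_{\alpha}\in\cH$ is an eigenvector of $A$, evolves according to \eqref{evol}, and has $\Delta X\,\Delta P=\frac12$ at all real times. In the ordinary scalar product of $\cH$, in the weak sense,
\begin{equation}
\sum_{j=0}^{d-1}\int_{-\pi\sigma/2}^{\pi\sigma/2}\int_{0}^{\infty}|\psi_{\zeta^{j}re^{i\theta}}\rangle\langle\psi_{\zeta^{j}re^{i\theta}}|\;\nu(\theta)\,dr\,d\theta=I .
\end{equation}
\end{theorem}

\paragraph{The largest set of labels.}
We now show that neither the angle $2\pi-d\pi/2$ nor the condition $d\leq3$ can be improved. Let $\rho$ be an \emph{arbitrary} Dyson map for $H$. By Theorem \ref{T1} we may take $\cH=L^{2}(\R;\C^{d})$, with $1\leq d\leq\infty$. Write $\psi_{\alpha}=\rho^{-1}e_{\alpha}$ whenever $e_{\alpha}\in\Ran\rho$. This forces $\alpha\neq0$.

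Call $\psi_{\alpha}$ \emph{persistent} if $U_{t}\psi_{\alpha}\in D(\rho)$ for all real $t$, so that the metric makes sense along its whole orbit. By \eqref{glauber}, \eqref{dyson} and the injectivity of $S_{t}$, this happens exactly when $e_{r\alpha}\in\Ran\rho$ for all $r>0$. In that case
\begin{equation}
\psi_{r\alpha}=r^{-1/2+iH}\psi_{\alpha}\qquad(r>0). \label{ray}
\end{equation}
The persistent labels thus form a cone. Let $\Theta$ be its set of directions, a subset of the circle, and let $|\Theta|$ be its measure.

Two remarks show that this is the natural quantity to bound. First, the set of all $\alpha$ with $e_{\alpha}\in\Ran\rho$ is stable under $\alpha\mapsto e^{-t}\alpha$ for $t\geq0$. So $|\Theta|/2\pi$ is the limiting fraction of a large disc that this set occupies.

Second, squeezed states add nothing. A minimum-uncertainty vector of $\cF$ is a multiple of $\exp(\frac\tau2a^{\dagger2}+\alpha a^{\dagger})|0\rangle$ with $-1<\tau<1$. Going back in time by $t$ replaces $\tau$ by $\tau e^{2t}$, which eventually leaves $\cF$ unless $\tau=0$. Hence every minimum-uncertainty state whose orbit stays in $D(\rho)$ is a multiple of a persistent coherent state.

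\begin{lemma}
Let $\theta_{0},\theta_{1}\in\Theta$ with $0<\theta_{1}-\theta_{0}\leq\pi/2$. Then $[\theta_{0},\theta_{1}]\subset\Theta$, and the function
\begin{equation}
\Phi(E)=e^{i\theta/2+\theta E}\,\psi_{e^{i\theta}}(E) \label{Phi}
\end{equation}
does not depend on $\theta\in[\theta_{0},\theta_{1}]$.
\end{lemma}

\begin{proof}
After a rotation of the labels we may assume $\theta_{1}=-\theta_{0}\leq\pi/4$. Let $c\in D(\rho^{\dagger})$ and $f(z)=\langle c,e_{z}\rangle$. This function is entire, and $|f(z)|\leq\|c\|e^{|z|^{2}/2}$. On the rays $\arg z=\theta_{0},\theta_{1}$ it equals $\langle\rho^{\dagger}c,\psi_{z}\rangle$, which is $O(|z|^{-1/2})$ by \eqref{ray}.

The entire function $f(z)e^{-z^{2}/2}$ is therefore bounded on these two rays and on the positive axis. It has order at most $2$, and each half of the sector has opening at most $\pi/4$. By the Phragm\'en--Lindel\"of principle it is bounded in the whole sector.

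Put $W(z)=e^{-z^{2}/2-z}$. By Cauchy's theorem, $\int W(z)f(z)\,dz$ has the same value along the two rays. Since $\Ran\rho^{\dagger}$ is dense, the norm-convergent integrals
\[
J_{\theta}=\int_{0}^{\infty}W(re^{i\theta})\,\psi_{re^{i\theta}}\,e^{i\theta}\,dr
\]
coincide for $\theta=\theta_{0}$ and $\theta=\theta_{1}$. Insert \eqref{ray} and rotate the contour of the resulting scalar integral. This gives
\[
J_{\theta}(E)=M(E)\,e^{i\theta/2+\theta E}\,\psi_{e^{i\theta}}(E),\qquad M(E)=\int_{0}^{\infty}W(r)\,r^{-1/2+iE}\,dr .
\]
The function $M$ is analytic near $\R$ and $M(0)>0$, so its zeros are isolated. Hence \eqref{Phi} is the same function $\Phi$ for $\theta_{0}$ and for $\theta_{1}$.

For $\theta_{0}\leq\arg z\leq\theta_{1}$ and $z\neq0$, put $\Psi_{z}(E)=z^{-1/2+iE}\Phi(E)$. On the two rays $\Psi_{z}=\psi_{z}$. Because $e^{-\theta E}\leq e^{-\theta_{0}E}+e^{-\theta_{1}E}$, the vector $\Psi_{z}$ belongs to $\cH$, is continuous in $z$, and is holomorphic inside the sector.

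The function $\langle\rho^{\dagger}c,\Psi_{z}\rangle-\langle c,e_{z}\rangle$ vanishes on a boundary ray. By the reflection principle it vanishes identically. This holds for every $c\in D(\rho^{\dagger})$, and $\rho$ is closed. So $\Psi_{z}\in D(\rho)$ and $\rho\Psi_{z}=e_{z}$ throughout the sector.
\end{proof}

The set $\Theta$ cannot be the whole circle. Otherwise we could apply the lemma four times and obtain $\psi_{1}(E)=-e^{2\pi E}\psi_{1}(E)$, which gives $\psi_{1}=0$.

Among any four points of the circle, two are at distance at most $\pi/2$. By the lemma, $\Theta$ therefore has $K\leq3$ connected components, which are arcs or single points. If $K\geq1$, the complement consists of $K$ gaps. The lemma would fill any gap shorter than $\pi/2$. Consequently
\[
|\Theta|\leq2\pi-K\pi/2 .
\]

On each component, \eqref{ray} and \eqref{Phi} show that all the vectors $\psi_{\alpha}(E)$ are scalar multiples of one vector $\Phi(E)\in\C^{d}$. If the persistent states are complete in $\cH$, these $K$ vectors must span $\C^{d}$ for almost every $E$. This requires $K\geq d$. The states of Theorem \ref{T2} are persistent and complete, so they attain the resulting bound. We have proved our last result.

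\begin{theorem}\label{T3}
Let $H$ have Lebesgue spectrum of multiplicity $d$. For every Dyson map, $\Theta$ consists of $K\leq3$ arcs or points, and $|\Theta|\leq2\pi-K\pi/2$. A Dyson map whose persistent coherent states are complete exists if and only if $d\leq3$. Among such maps,
\[
\max\frac{|\Theta|}{2\pi}=1-\frac d4 ,
\]
and the maximum is attained by the map of Theorem \ref{T2}. For the inverted oscillator it equals $\frac12$.
\end{theorem}

In particular, no Dyson map makes $\rho^{-1}e_{\alpha}$ square integrable for almost every $\alpha\in\C$. The integral over the whole plane in \cite{ZMAM} can therefore never be an integral over wave functions. Another consequence is that an inverted oscillator with four degenerate internal states ($d=8$), or even with two ($d=4$), has Dyson maps to $-iH^{os}$ but no complete family of persistent coherent states.

\section{Conclusion}

We have treated the relation $\rho^{-1}(-iH^{os})\rho=H$ as a statement about closed operators and time evolution. The results are the following.

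(1) A Dyson map exists exactly for the Hamiltonians with Lebesgue spectrum of constant multiplicity. The quadratic form of the potential plays no role in its existence.

(2) For the inverted oscillator, the map $\rho=\chi(H^{os})^{-1}\rho_{0}$ gives canonical ladder operators on a dense invariant domain. Its coherent states are square integrable, stay coherent, have minimum uncertainty at all times and resolve the identity of $L^{2}(\R)$.

(3) Their labels fill one half of the plane, which is the maximum for a complete family. For multiplicity $d\leq3$ the maximum is $1-d/4$, and for $d\geq4$ there is no complete family of persistent coherent states.

As in \cite{ZMAM}, minimum uncertainty refers to $X$, $P$ and the metric $\eta$, and the wave packets still spread in the ordinary position $x$. Unlike the Gaussian ladder operators, ours are not linear in $x$ and $p$. This is necessary, since a linear operator obeying $[H^{r},A]=\pm iA$ is a multiple of $x\mp p$ and has no square-integrable eigenfunction.

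\end{document}
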